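\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remnono}{Remark}
\numberwithin{equation}{section}

\newcommand{\kb}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\glN}{\mathfrak{gl}_N}
\newcommand{\BN}{\mathbf{BN}}
\newcommand{\Foam}{\mathbf{Foam}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bt}{\boxtimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\tri}{\triangledown}
\newcommand{\ev}[1]{\langle #1\rangle}
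\newcommand{\cupw}{\mathrm{cup}}
\newcommand{\capw}{\mathrm{cap}}

\begin{document}

\title{Monoidal 2-categories of foams from cospans of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Goertz--Marino--Wedrich that Bar-Natan's decorated cobordisms and $\glN$-foams form locally linear semistrict monoidal 2-categories with spatial duality structures. We record a foam by the incidences between its facets, seams and vertices, and we treat a normalized Euler characteristic as part of the decoration of each facet. Gluing then becomes a pushout of finite sets, and every axiom becomes an elementary identity between pushouts. The proof uses neither a monoidal TQFT nor direct sum decompositions of webs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Khovanov homology and its $\glN$ analogues are built from planar graphs, called webs, and singular surfaces between them, called foams \cite{Kho04,BN05,QR16,RW20}. A foam with corners can be stacked on another one, attached to its side, or placed behind it. These three operations suggest a monoidal 2-category, and the freedom to bend webs and foams suggests that it has duals and adjoints. Such a structure is the input for skein theories of surfaces in oriented 3-manifolds.

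\subsection{Foams and higher categories}
Parts of this structure appear in Khovanov's arc rings \cite{Kho02}, in Bar-Natan's canopolies \cite{BN05}, and in the 2-categories of progressive foams of Queffelec--Rose \cite{QR16} and Khovanov--Robert--Wagner \cite{KRW26}. In a related direction, Carqueville--Meusburger--Schaumann \cite{CMS20} extract a Gray category with duals from any 3-dimensional defect TQFT. The full statement for foams is the following theorem of Goertz--Marino--Wedrich \cite{GMW26}. The purpose of this paper is to give a simpler proof.

\begin{mainthm}
Let $\kb$ be a commutative ring.
\begin{enumerate}
\item Let $A$ be a commutative Frobenius algebra, free over $\kb$. Then $A$-decorated cobordisms modulo Bar-Natan's relations are the 2-morphisms of a locally $\kb$-linear semistrict monoidal 2-category $\BN_A$, generated by one self-dual 2-dualizable object. If $\kb$ and $A$ are graded, then $\BN_A$ is locally graded $\kb$-linear.
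\item Let $N\geq 1$. Then $\glN$-foams modulo the relations imposed by the Robert--Wagner evaluation over $\kb$ are the 2-morphisms of a locally graded $\kb$-linear semistrict monoidal 2-category $\Foam_N$, generated by 2-dualizable objects indexed by $\{1,\dots,N\}$.
\end{enumerate}
In both cases 2-morphisms compose by gluing, objects have duals, and 1-morphisms have adjoints. These form a canonical spatial duality structure in the sense of \cite[Definitions 3.10 and 4.8]{BMS24}.
\end{mainthm}

\begin{remnono}[On conventions]
As in \cite{GMW26}, foams are not embedded, and \emph{generated} means that each object is a tensor product of the named objects and their duals. Gradings involve no Koszul signs. They take values in $\Z$ for $\Foam_N$, and for $\BN_A$ when the trace of $A$ has even degree, which is the case treated in \cite{GMW26}. For traces of odd degree we obtain a $\frac12\Z$-grading; Remark~\ref{rem:odd} shows that this cannot be improved.
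\end{remnono}

\subsection{Approach}
The proof in \cite{GMW26} has two stages. The first composes combinatorial foams by an algorithm on boundary words and genera, and produces a symmetric monoidal TQFT. For $\glN$ its monoidality is deduced from the categorified web relations of \cite{RW20}. The second stage builds families of foams that implement identities and compositions, and checks the axioms by comparing composites of these foams.

We take the 2-morphisms to be the state spaces of the same closed webs, but we replace both stages by three observations.
\begin{enumerate}
\item Gluing along part of the boundary is automatically well defined on state spaces (Lemma~\ref{lem:bilinear}). So no TQFT is needed.
\item The evaluation only sees the \emph{pattern} of a foam, that is, its finite sets of facets, seams and vertices with their incidences, together with the Euler characteristic and the decoration of each facet. Patterns glue by pushout, and a cylinder $W\times[0,1]$ has the same pattern as the web $W$ (Section~\ref{sec:patterns}).
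\item For a facet $f$ of a foam from $S$ to $T$, the integer $2\chi(f)-\chi(f\cap S)-\chi(f\cap T)$ is additive under both vertical and horizontal composition. It therefore behaves exactly like a decoration (Proposition~\ref{prop:reduction}).
\end{enumerate}
It then suffices to check the axioms for decorated cospans of finite sets. There the identities, tensorators and triangulators are bijections, and the units of the adjunctions are codiagonals. The only fact that we import from foam theory is that the Robert--Wagner formula takes values in symmetric polynomials, which is needed to state the theorem over $\kb$.

\subsection{Cospans vs.\ cobordisms}
The ingredients have precedents. State spaces come from the universal construction \cite{BHMV95,Kho04}, and defining morphisms by closing up two webs goes back to \cite{Kho02}. Iterated (co)spans as models for cobordisms with corners appear in \cite{Mor07,Gra08}, and their dualizability is proved in \cite{Hau18}. Decorated cospans are due to Fong \cite{Fon15}. Steinebrunner \cite{Ste21} describes the 1-category of surfaces by cospans of finite sets weighted by genus. Our normalization of the Euler characteristic is a version of the symmetric Euler characteristic in \cite{CRS19}. The objects and 1-morphisms, and the choice of cylinders as structural 2-morphisms, follow \cite{GMW26}. What we add is the reduction of foams with corners to cospans of patterns, and the resulting verification of the axioms.

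\section{Closed foam evaluation}

\subsection{Webs and foams}
All spaces are piecewise linear and $I=[0,1]$. Fix $N\geq1$ and commutative monoids $D_1,\dots,D_N$ of \emph{decorations}.

\begin{definition}
A \emph{web} is a compact graph, possibly with circle components, whose vertices are trivalent or univalent. The latter are its \emph{endpoints}, and a web without endpoints is \emph{closed}. The \emph{edges} are the components of the complement of the trivalent vertices. They are oriented and labeled in $\{1,\dots,N\}$. At a trivalent vertex the half-edges are named \emph{first}, \emph{second} and \emph{thick} and have labels $a$, $b$, $a+b$. The thick one is either the only incoming one (a \emph{split}) or the only outgoing one (a \emph{merge}). The \emph{reverse} $\overline W$ has the opposite orientations and the same names.
\end{definition}

A \emph{theta web} is a split glued to its reverse along the three endpoints. There are two trees that split $a+b+c$ into $(a,b,c)$, and a \emph{tetrahedral web} is one of them glued to the reverse of the other. We order its four vertices by their first and second edges: $(a,b)$, $(a+b,c)$, $(b,c)$, $(a,b+c)$.

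\begin{definition}
A \emph{foam} is a compact polyhedron $F$ in which the link of each point is
\begin{itemize}
\item a circle or an interval (\emph{regular points}),
\item a theta graph or a tripod (\emph{trivalent points}), or
\item a tetrahedral graph (\emph{vertices}).
\end{itemize}
The components of the sets of regular and of trivalent points are the \emph{facets} and the \emph{seams}. Facets are oriented and labeled, and the three sheets along each seam are named first, second and thick. We require that this makes every link a web, and that theta and tetrahedral links become theta and tetrahedral webs. Each facet labeled $a$ carries a decoration in $D_a$. The points whose link is an interval or a tripod form a closed web $\partial F$, and $F$ is \emph{closed} if $\partial F=\emptyset$.
\end{definition}

These are the foams of \cite{RW20}; the names encode the cyclic orderings used there. A \emph{subweb} of a closed web is a web $K$ embedded in it so that no endpoint of $K$ lies at a trivalent vertex. The closure of its complement is again a subweb.

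Suppose that $K\subset\partial F$ and $\overline K\subset\partial G$ are subwebs. Then $F\cup_KG$ is a foam, where we multiply the decorations of facets that merge. Indeed, the links at a point of $K$ are two intervals that form a circle, two tripods that form a theta web, or, at an endpoint, two intervals that form an interval.

\subsection{Evaluation}
We use two evaluations $F\mapsto\ev F\in\kb$ of closed foams.

\begin{example}[Bar-Natan case]\label{ex:BN}
Let $A$ have trace $\tr$ and copairing $\sum_i\alpha_i\otimes\beta_i$, and put $h=\sum_i\alpha_i\beta_i$. Take $N=1$, so that foams are oriented surfaces, and $D_1=(A,\cdot)$. If the component $f$ has genus $g_f$ and decoration $P_f$, then
\[\ev F=\prod_f\tr(h^{g_f}P_f).\]
In the graded case $\tr$ has degree $-d$, so $h$ has degree $d$, and we use only homogeneous decorations.
\end{example}

\begin{example}[$\glN$ case]\label{ex:RW}
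Let $D_a$ consist of the homogeneous symmetric polynomials over $\Z$ in $a$ variables of degree $2$. A \emph{coloring} $\kappa$ assigns an $a$-element subset of $\{1,\dots,N\}$ to each facet labeled $a$, so that at each seam the thick set is the union of the other two. Let $F_i$ be the closure of the union of the facets whose set contains $i$. Let $F_{ij}$ be the closure of the union of those whose set contains exactly one of $i,j$. For $i<j$, the seams with $i$ in the first set and $j$ in the second close up to disjoint circles; let $\theta^+_{ij}$ be their number. The Robert--Wagner evaluation is
\[
\ev F=\sum_\kappa(-1)^{\sum_i i\chi(F_i)/2+\sum_{i<j}\theta^+_{ij}}\;
\frac{\prod_fP_f\bigl((z_i)_{i\in\kappa(f)}\bigr)}{\prod_{i<j}(z_i-z_j)^{\chi(F_{ij})/2}} .
\]
It lies in $\Z[z_1,\dots,z_N]^{S_N}$ by the main theorem of \cite{RW20}. We map it to $\kb$ by setting all $z_i=0$. Any other homomorphism to a graded ring $\kb$ works equally well, so the equivariant theory is included.
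\end{example}

\subsection{Universal construction}
\begin{definition}
Let $\Gamma$ be a closed web. A formal $\kb$-linear combination $\sum\lambda_iF^i$ of foams with boundary $\Gamma$ is \emph{null} if $\sum\lambda_i\ev{F^i\cup_\Gamma H}=0$ for every foam $H$ with boundary $\overline\Gamma$. The \emph{state space} $\cZ(\Gamma)$ is the module of all such combinations modulo the null ones.
\end{definition}

Both evaluations are multiplicative under disjoint union and send $\emptyset$ to $1$. Hence they identify $\cZ(\emptyset)$ with $\kb$.

\begin{lemma}\label{lem:bilinear}
Gluing along a subweb induces a bilinear map of state spaces.
\end{lemma}
\begin{proof}
Let $\sum\lambda_iF^i$ be null, and let $H$ close up the foams $F^i\cup_KG$. Then $(F^i\cup_KG)\cup H=F^i\cup(G\cup_{K'}H)$, where $K'$ is the subweb of $\partial G$ complementary to $K$. The foam $G\cup_{K'}H$ does not depend on $i$, so $\sum\lambda_i\,F^i\cup_KG$ is null. The other variable is symmetric.
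\end{proof}

\begin{lemma}\label{lem:BN}
In the Bar-Natan case, $\cZ(\Gamma)\cong A^{\otimes\pi_0\Gamma}$. The null combinations are spanned by Bar-Natan's relations: decorations are multilinear, a sphere decorated by $P$ equals $\tr(P)$, and a neck equals the sum over $i$ of two discs decorated by $\alpha_i$ and $\beta_i$.
\end{lemma}
\begin{proof}
The relations are null. For a separating neck in a closed surface this is the identity $\tr(PQ)=\sum_i\tr(P\alpha_i)\tr(\beta_iQ)$, and for a non-separating neck it is the definition of $h$. The relations reduce any surface to decorated discs, that is, to an element of $A^{\otimes\pi_0\Gamma}$. Closing up with decorated discs gives a tensor power of the perfect pairing $\tr(PQ)$. So such an element is null only if it is zero.
\end{proof}

\section{Patterns of webs and foams}\label{sec:patterns}

\begin{definition}
A \emph{pattern} $X$ consists of finite sets $X_0,X_1,X_2$, four maps $X_0\to X_1$, three maps $X_1\to X_2$, and a labeling $X_2\to\{1,\dots,N\}$. A morphism of patterns is a triple of maps commuting with this structure. Disjoint unions and pushouts are computed in each of the three sets separately.

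The pattern $|F|$ of a foam consists of its vertices, seams and facets. The maps send a vertex to its four seams, and a seam to its first, second and thick facet. The pattern $|W|$ of a web consists in the same way of $\emptyset$, its trivalent vertices and its edges. A labeled finite set $s$ has pattern $|s|=(\emptyset,\emptyset,s)$.
\end{definition}

Inclusions of endpoints and subwebs induce morphisms of patterns, and $|W\times I|=|W|=|\overline W|$.

\begin{lemma}\label{lem:pushout}
We have $|F\cup_KG|=|F|\sqcup_{|K|}|G|$, and each facet $f$ of $F\cup_KG$ satisfies
\[\chi(f)=\chi(f\cap F)+\chi(f\cap G)-\chi(f\cap K).\]
The same holds for two webs glued along a set $K$ of endpoints, with edges in place of facets.
\end{lemma}
\begin{proof}
Gluing does not change whether a point is regular, trivalent or a vertex. So the set of points of a given type is the union of two closed subpolyhedra, one from $F$ and one from $G$, meeting in the points of that type in $K$. The set of components of such a union is the pushout of the sets of components. The formula for $\chi$ follows from the Mayer--Vietoris sequence.
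\end{proof}

\begin{lemma}\label{lem:determined}
The class of a foam $F$ in $\cZ(\Gamma)$ depends only on the morphism $|\Gamma|\to|F|$ and on the Euler characteristics and decorations of the facets.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pushout}, these data determine the corresponding data of $F\cup_\Gamma H$ for each $H$. So it suffices to show that they determine $\ev F$ when $F$ is closed. In the Bar-Natan case, $\chi(f)$ determines $g_f$.

In the $\glN$ case, the pattern determines the colorings. For each coloring it determines which facets, seams and vertices lie in $F_i$ and in $F_{ij}$. A seam is an open interval if it is incident to a vertex, and a circle otherwise. By additivity of the compactly supported Euler characteristic, each of $\chi(F_i)$ and $\chi(F_{ij})$ is the sum of $\chi(f)$ over its facets, minus the number of its interval seams, plus the number of its vertices. Finally, $\theta^+_{ij}$ counts the seams specified in Example~\ref{ex:RW} up to the equivalence generated by sharing a vertex.
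\end{proof}

\section{A semistrict monoidal 2-category}

We treat both cases at once and write $\cF$ for the structure that will be $\BN_A$ or $\Foam_N$.

\subsection{Objects and 1-morphisms}
In the $\glN$ case a \emph{letter} is a label with an arrow $\uparrow$ or $\downarrow$, and $p^\#$ is the letter $p$ with its arrow reversed. In the Bar-Natan case there is one letter $\bullet=\bullet^\#$.

\begin{definition}
The objects of $\cF$ are words in the letters, and $\bt$ is concatenation. Put $(p_1\cdots p_k)^\#=p_k^\#\cdots p_1^\#$. The \emph{generators} are $\cupw_p\colon\emptyset\to pp^\#$ and $\capw_p\colon pp^\#\to\emptyset$ and, for upward letters with $a+b\leq N$, the split $(a+b)\to(a,b)$ and the merge $(a,b)\to(a+b)$, whose first edge is the left one. A 1-morphism is a composable list of symbols $x\bt g\bt y$, with $g$ a generator and $x,y$ objects.

Composition $\circ$ concatenates lists, $\id_s$ is the empty list, and $x\bt-\bt y$ acts on each entry. The list $S^*$ is $S$ in the opposite order, with $\cupw_p\leftrightarrow\capw_p$ and splits and merges exchanged. The \emph{folds} $\eta_s\colon\emptyset\to s\bt s^\#$ are the nested cups determined by
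\begin{equation}\label{eq:fold}
\eta_\emptyset=\id_\emptyset,\qquad\eta_p=\cupw_p,\qquad\eta_{s\bt t}=(s\bt\eta_t\bt s^\#)\circ\eta_s.
\end{equation}
\end{definition}

Stacking the entries of $S\colon s\to t$ gives a web with endpoints $s\sqcup t$, also denoted $S$. As webs,
\[\id_s=s\times I,\qquad S^*=\overline S,\qquad x\bt S\bt y=(x\times I)\sqcup S\sqcup(y\times I).\]
In the Bar-Natan case we orient the strands at every level alternately, starting with $\uparrow$ on the left. This is consistent because cups and caps shift positions by two. In a tensor product, a factor with an odd number of strands to its left then has its orientation reversed. We make this reversal silently, for webs and for foams, since it affects neither evaluations nor patterns.

By Lemma~\ref{lem:pushout}, the inclusions of the pieces give identifications
\begin{equation}\label{eq:patterns}
\begin{gathered}
|\id_s|=|\eta_s|=|s^\#|=|s|,\qquad|S^*|=|S|,\\
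|S'\circ S|=|S'|\sqcup_{|t|}|S|,\qquad|x\bt S\bt y|=|x|\sqcup|S|\sqcup|y|.
\end{gathered}
\end{equation}

\subsection{2-morphisms and their cospans}
For $S,T\colon s\to t$, let $\partial(S,T)$ be the closed web obtained from $\overline S\sqcup T$ by joining corresponding endpoints with the intervals $(s\sqcup t)\times I$. A foam $F\colon S\Rightarrow T$ is a foam with this boundary. We set
\[\Hom_\cF(S,T):=\cZ(\partial(S,T)).\]

\begin{construction}[Operations and structural foams]\label{constr:foams}
Let $F\colon S\Rightarrow T$ and $G\colon T\Rightarrow U$ be foams, and let $F'\colon S'\Rightarrow T'$ be a foam between 1-morphisms with source $t$. Define
\[
G\cdot F=G\cup_TF,\qquad F'\circ F=F'\cup_{t\times I}F,\qquad x\bt F\bt y=(x\times I^2)\sqcup F\sqcup(y\times I^2).
\]
Let $F^*\colon T^*\Rightarrow S^*$ be $F$ itself, using $\partial(T^*,S^*)=\partial(S,T)$. These four operations are (bi)linear on state spaces by Lemma~\ref{lem:bilinear}.

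An isomorphism of webs $S\to T$ fixing the endpoints makes $T\times I$ a foam $S\Rightarrow T$, its \emph{cylinder}. The identity $1_S$, the \emph{tensorator} of $S\colon s\to t$ and $T\colon s'\to t'$, and the \emph{triangulator},
\[
\otimes_{S,T}\colon(S\bt t')\circ(s\bt T)\Rightarrow(t\bt T)\circ(S\bt s'),\qquad
\tri_s\colon(\eta_s^*\bt s)\circ(s\bt\eta_{s^\#})\Rightarrow\id_s,
\]
are the cylinders obtained by identifying source and target with $S$, with $S\sqcup T$, and with $s\times I$, respectively. Finally, $\eps_S\colon\id_t\Rightarrow S\circ S^*$ is the foam $S\times I$, using $\partial(\id_t,S\circ S^*)=\partial(S,S)$. All of these foams have trivial decorations. Reparametrizing edges in these identifications has no effect, by Lemma~\ref{lem:determined}.
\end{construction}

We now mirror this construction with finite sets. A \emph{marking} of a pattern $X$ assigns to each $f\in X_2$ with label $a$ a \emph{weight} in $\Z$ and a decoration in $D_a$. Markings form a commutative monoid, written multiplicatively. A morphism of patterns pushes markings forward by adding weights and multiplying decorations over each fiber. This is functorial and multiplicative, and we omit it from the notation. Let $u_s$ be the invertible marking of $|s|$ with all weights $1$ and trivial decorations.

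\begin{definition}
For $S,T\colon s\to t$, a \emph{marked cospan} $X\colon S\Rightarrow T$ is a marked pattern $X$, the \emph{apex}, with \emph{legs} $|S|\to X\leftarrow|T|$ that agree on $|s|$ and $|t|$. It is taken up to isomorphisms of the apex that preserve the legs and the marking. Using \eqref{eq:patterns} for the legs, define
\[
Y\cdot X=Y\sqcup_{|T|}X,\qquad X'\circ X=X'\sqcup_{|t|}X,\qquad x\bt X\bt y=|x|\sqcup X\sqcup|y|,
\]
each marked by the product of the given markings. Let $X^*$ be $X$ with its legs exchanged.

An isomorphism $\theta\colon|S|\to|T|$ compatible with the maps from $|s|$ and $|t|$ has a \emph{cylinder} $[\theta]$, with apex $|T|$, legs $\theta$ and $\id$, and trivial marking. We define $1_S$, $\otimes_{S,T}$ and $\tri_s$ as the cylinders of the isomorphisms induced by those in Construction~\ref{constr:foams}. We put
\begin{equation}\label{eq:eps}
\eps_S=\Bigl(\,|t|\longrightarrow|S|\xleftarrow{\ (\id,\id)\ }|S|\sqcup_{|s|}|S|\,\Bigr),\quad\text{marked by }u_su_t^{-1}.
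\end{equation}
\end{definition}

A foam $F\colon S\Rightarrow T$ gives a marked cospan $[F]$ with apex $|F|$, in which a facet $f$ keeps its decoration and has weight
\[w(f)=2\chi(f)-\chi(f\cap S)-\chi(f\cap T).\]

\begin{prop}[Reduction to cospans]\label{prop:reduction}
The assignment $F\mapsto[F]$ preserves the four operations, cylinders, and the $\eps_S$. If $[F]=[G]$, then $F=G$ in $\Hom_\cF(S,T)$.
\end{prop}
\begin{proof}
For $*$ and $\bt$ the claim is immediate. For the two compositions, apexes, legs and decorations match by Lemma~\ref{lem:pushout}, and it remains to see that weights add. A facet $f$ of $G\cdot F$ has weight
\[
2\bigl(\chi(f\cap G)+\chi(f\cap F)-\chi(f\cap T)\bigr)-\chi(f\cap S)-\chi(f\cap U),
\]
which is the sum of the weights of its pieces. For a facet $f$ of $F'\circ F$, each of the three Euler characteristics in $w(f)$ is the sum over the pieces minus the number of points of $t$ in $f$. These corrections cancel because $2-1-1=0$.

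The facets of a cylinder are the $e\times I$, for $e$ an edge, and they have weight $0$. Now let $e$ be an edge of $S$ containing $m$ points of $s$ and $n$ points of $t$. In the foam $\eps_S$, the facet $e\times I$ meets $\id_t$ in $n$ intervals, and it meets $S\circ S^*$ in two copies of $e$ glued at $m$ points. Its weight is $2\chi(e)-n-(2\chi(e)-m)=m-n$, in agreement with \eqref{eq:eps}.

Finally, $[F]$ determines the map $|\partial(S,T)|\to|F|$, since $|S|$ and $|T|$ cover its source. The legs determine $f\cap S$ and $f\cap T$, so $w(f)$ determines $\chi(f)$. Now apply Lemma~\ref{lem:determined}.
\end{proof}

Every axiom below is an equation that is linear in each variable 2-morphism, so it can be tested on foams. By Proposition~\ref{prop:reduction}, \emph{it suffices to check it for marked cospans}.

\begin{example}
The weights keep track of the genus. The crossingless matchings $\{14,23,56\}$, $\{16,25,34\}$ and $\{12,36,45\}$ pairwise close up to a single circle. A disc between two of them has weight $2-3-3=-4$. The composite of two such discs has weight $-8$, hence $\chi=-1$, so it is a punctured torus. (Accordingly, the corresponding facet of the foam $\mathrm{vert}$ in \cite[\S4.2]{GMW26}, listed there with genus $0$, should be read with genus $1$.)
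\end{example}

\subsection{Compositions and tensor product}
Two rules govern all computations with marked cospans.
\begin{itemize}
\item[(R1)] An iterated pushout can be formed in one step. So the apex of a composite is the disjoint union of the apexes of its factors, modulo the identifications along the shared 1-morphisms and objects. Its marking is the product of their markings.
\item[(R2)] A pushout along an isomorphism changes nothing. So vertical composition with $[\theta]$ only precomposes one leg with $\theta^{\pm1}$. Cylinders are invertible and closed under the four operations, and $[\theta]^*=[\theta^{-1}]$.
\end{itemize}

By \cite[Lemma 4]{BN96}, a semistrict monoidal structure on a strict 2-category amounts to a monoid structure $\bt$ on objects, operations $x\bt-$ and $-\bt x$ extending it, and invertible tensorators, subject to the following axioms. We write $1$ for any identity 2-morphism.
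\begin{itemize}
\item[(M1)] The $x\bt-$ and $-\bt x$ are strict 2-functors, and they define commuting left and right actions of the monoid of objects.
\item[(M2)] $\otimes_{x\bt S,T}=x\bt\otimes_{S,T}$, \ $\otimes_{S\bt x,T}=\otimes_{S,x\bt T}$, \ and $\otimes_{S,T\bt x}=\otimes_{S,T}\bt x$.
\item[(M3)] $\otimes_{S,T}=1$ if $S$ or $T$ is an identity, and
\[\otimes_{S,T'\circ T}=(1\circ\otimes_{S,T})\cdot(\otimes_{S,T'}\circ1),\qquad\otimes_{S'\circ S,T}=(\otimes_{S',T}\circ1)\cdot(1\circ\otimes_{S,T}).\]
\item[(M4)] For $X\colon S\Rightarrow S_1$ and $Y\colon T\Rightarrow T_1$,
\[\otimes_{S_1,T_1}\cdot\bigl((X\bt t')\circ(s\bt Y)\bigr)=\bigl((t\bt Y)\circ(X\bt s')\bigr)\cdot\otimes_{S,T}.\]
\end{itemize}

\begin{thm}\label{thm:monoidal}
$\cF$ is a locally $\kb$-linear semistrict monoidal 2-category.
\end{thm}
\begin{proof}
Both compositions are associative by (R1). They are unital because $X\sqcup_{|S|}|S|=X=X\sqcup_{|s|}|s|$, and likewise on the other side. We have $1_{S'}\circ1_S=1_{S'\circ S}$ by \eqref{eq:patterns}. Both sides of the interchange law $(Y'\circ Y)\cdot(X'\circ X)=(Y'\cdot X')\circ(Y\cdot X)$ are the quotient of $X\sqcup Y\sqcup X'\sqcup Y'$ that identifies the two images of $|T|$, the two images of $|T'|$, and all four images of $|t|$. So $\cF$ is a strict 2-category.

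Axiom (M1) holds because disjoint union is associative and unital and commutes with pushouts, and $|x|\sqcup_{|x|}|x|=|x|$. Tensorators are invertible by (R2). In (M2) and (M3), both sides are cylinders of isomorphisms that commute with the maps from the patterns of all objects and 1-morphisms named in the equation. These maps cover the source, so the two isomorphisms agree. In (M4), both sides have apex $X\sqcup Y$, the product marking, and the given legs from $|S|\sqcup|T|$ and $|S_1|\sqcup|T_1|$.
\end{proof}

\subsection{Duals and adjoints}
We state \cite[Definition 3.10]{BMS24} in the conventions of \cite{GMW26}. The data $(*,\eps,\#,\eta,\tri)$ form a \emph{duality structure} if the following hold.
\begin{itemize}
\item[(D1)] The operation $*$ is an involutive strict 2-functor that fixes objects and reverses both compositions. Moreover $(x\bt S\bt y)^*=x\bt S^*\bt y$ and $\eps_{x\bt S\bt y}=x\bt\eps_S\bt y$.
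\item[(D2)] For $U\colon r\to s$, for $S,T\colon s\to t$ and for $X\colon S\Rightarrow T$,
\begin{gather}
(X\circ1_{S^*})\cdot\eps_S=(1_T\circ X^*)\cdot\eps_T,\label{eq:slide}\\
(1_S\circ\eps_U\circ1_{S^*})\cdot\eps_S=\eps_{S\circ U},\label{eq:nest}\\
(1_S\circ\eps_{S^*}^*)\cdot(\eps_S\circ1_S)=1_S,\qquad(\eps_{S^*}^*\circ1_{S^*})\cdot(1_{S^*}\circ\eps_S)=1_{S^*}.\label{eq:zigzag}
\end{gather}
\item[(D3)] The map $\#$ is an involutive anti-automorphism of the monoid of objects, and \eqref{eq:fold} holds.
\item[(D4)] The $\tri_s$ are invertible, $\tri_\emptyset=1$, and
\begin{gather}
\tri_{s\bt t}=\bigl((\tri_s\bt t)\circ(s\bt\tri_t)\bigr)\cdot\bigl(1\circ\otimes_{s\bt\eta_t^*,\,\eta_{s^\#}\bt t}\circ1\bigr),\notag\\
\bigl(1\circ(\tri_s\bt s^\#)\bigr)\cdot\bigl(\otimes_{\eta_s^*,\eta_s^*}\circ1\bigr)\cdot\bigl(1\circ(s\bt\tri_{s^\#}^*)\bigr)=1_{\eta_s^*}.\label{eq:swallow}
\end{gather}
\end{itemize}

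\begin{thm}\label{thm:duals}
These data form a duality structure on $\cF$. Every 1-morphism has left and right adjoints, and every object is 2-dualizable.
\end{thm}
\begin{proof}
Axiom (D3) holds by definition. For (D1), exchanging legs does not change any pushout, and the factors $u_x^{\pm1}$ and $u_y^{\pm1}$ cancel in the marking of $\eps_{x\bt S\bt y}$. In (D4), both sides of each equation are cylinders by (R2), and their source is a disjoint union of intervals. An isomorphism out of such a pattern is determined by its values on the endpoints, so the two sides agree.

For (D2) we use (R1). By \eqref{eq:eps}, composing with $\eps_S$ identifies the images of two copies of $|S|$ and multiplies the marking by $u_su_t^{-1}$.
\begin{itemize}
\item On the left of \eqref{eq:slide}, this collapses $X\sqcup_{|s|}|S|$ to $X$. On the right it collapses $|T|\sqcup_{|s|}X$ to $X$. On both sides the legs are the given maps from $|t|$, $|T|$ and $|S|$, and the marking is that of $X$ times $u_su_t^{-1}$.
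\item On the left of \eqref{eq:nest}, it collapses $|S|\sqcup_{|s|}|U|\sqcup_{|s|}|S|$ to $|S|\sqcup_{|s|}|U|=|S\circ U|$. The target leg is the codiagonal, and the marking is $u_ru_s^{-1}u_su_t^{-1}=u_ru_t^{-1}$.
\item In either equation of \eqref{eq:zigzag}, the intermediate 1-morphism consists of three copies of $|S|$. One factor identifies the first two copies and the other identifies the last two. So the apex is $|S|$, both legs are the identity, and the marking is $u_su_t^{-1}u_tu_s^{-1}=1$.
\end{itemize}

By \eqref{eq:zigzag} for $S$ and for $S^*$, the 1-morphism $S^*$ is both left and right adjoint to $S$. The isomorphisms $\tri_s$ and $\tri^*_{s^\#}$ exhibit $s^\#$ as a dual of $s$, with coevaluation $\eta_{s^\#}$ and evaluation $\eta_s^*$. Exchanging $s$ and $s^\#$ gives the dual on the other side. These 1-morphisms have adjoints, so $s$ is 2-dualizable.
\end{proof}

Next we state the spatial condition. For $W\colon s\to t$ and a 2-morphism $X$ between 1-morphisms $s\to t$, put
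\[
\#W=(s^\#\bt\eta_t^*)\circ(s^\#\bt W\bt t^\#)\circ(\eta_{s^\#}\bt t^\#),\qquad\#X=1\circ(s^\#\bt X\bt t^\#)\circ1.
\]
The two mates $t^\#\to s^\#$ of $W$ are $L=\#W$ and $R=(\#(W^*))^*$. With $B=(t^\#\bt W^*)\circ\eta_{t^\#}$ and $C=\eta_t^*\circ(W\bt t^\#)$, define
\begin{align*}
\Phi&=\bigl(1\circ(t^\#\bt\tri_s\bt t^\#)\circ1\bigr)\cdot\bigl(\otimes_{t^\#\bt\eta_s^*,\,C}\circ1\bigr)\cdot\bigl(1\circ\otimes_{B,L}\bigr)&&\colon R^*\circ L\Rightarrow\#(W\circ W^*),\\
\gamma&=(\tri^*_{t^\#})^{-1}\cdot\#(\eps_W^*)\cdot\Phi&&\colon R^*\circ L\Rightarrow\id_{t^\#},\\
\Delta_W&=(1_R\circ\gamma)\cdot(\eps_R\circ1_L)&&\colon L\Rightarrow R.
\end{align*}
This is \cite[Equation (32)]{BMS24} with its factors grouped. The duality structure is \emph{spatial} if $(\Delta_{W^*})^*=\Delta_W$ for all $W$ \cite[Definition 4.8]{BMS24}.

\begin{thm}\label{thm:spatial}
The duality structure on $\cF$ is spatial.
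\end{thm}
\begin{proof}
The folds in a mate only prolong edges, so $|L|=|W|=|R|$. Let $\delta_W\colon L\Rightarrow R$ be the cylinder of this identification. Then $(\delta_{W^*})^*=\delta_W$ by (R2), so it suffices to show that $\Delta_W=\delta_W$.

The source and target of $\Phi$ both have pattern $|W^*|\sqcup_{|s|}|W|$. Each of its three factors is the cylinder of an isomorphism that commutes with the maps from $|W^*|$ and from $|W|$. Hence $\Phi$ is the cylinder of the identity of this pattern. Similarly, $(\tri^*_{t^\#})^{-1}$ is the cylinder of the identity of $|t|$. By (R1), $\#X$ has the same apex, legs and marking as $X$.

Therefore $\gamma$ has apex $|W|$, the codiagonal as its source leg, and marking $u_su_t^{-1}$. Since $R^*$ goes from $s^\#$ to $t^\#$, comparison with \eqref{eq:eps} gives $\gamma=\eps^*_{R^*}\cdot(1_{R^*}\circ\delta_W)$. The interchange law and \eqref{eq:zigzag} now give
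\[\Delta_W=(1_R\circ\eps^*_{R^*})\cdot(\eps_R\circ1_R)\cdot\delta_W=\delta_W.\qedhere\]
\end{proof}

\subsection{Local gradings}
We give each point of a foam, web or object a multiplicity $\nu$. In the Bar-Natan case, $\nu=d/2$. In the $\glN$ case, $\nu$ is the number of pairs $i<j$ lying in different blocks of a partition of $\{1,\dots,N\}$ with block sizes
\[(a,\,N-a),\qquad(a,\,b,\,N-a-b),\qquad(a,\,b,\,c,\,N-a-b-c)\]
at a regular point, a trivalent point and a vertex with these labels, respectively; compare \cite{QR16,RW20}. Let $\chi_\nu$ be the sum over all strata of $\nu$ times the compactly supported Euler characteristic. It satisfies inclusion--exclusion under gluing.

At a trivalent vertex of a web, the multiplicities of the three half-edges add up to twice that of the vertex. Each edge that is not a circle has two ends. Hence every $S\colon s\to t$ satisfies
\begin{equation}\label{eq:chiweb}
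\chi_\nu(S)=\tfrac12\bigl(\chi_\nu(s)+\chi_\nu(t)\bigr).
\end{equation}
For a foam $F\colon S\Rightarrow T$ with decorations $P_f$, put
\[\deg F=\sum_f\deg P_f-\chi_\nu(F)+\chi_\nu(S).\]
This is an integer, except possibly in the Bar-Natan case with $d$ odd.

\begin{prop}\label{prop:graded}
This degree makes each $\Hom_\cF(S,T)$ a graded $\kb$-module. The four operations preserve degrees, cylinders have degree $0$, and each $\eps_S$ is homogeneous.
\end{prop}
\begin{proof}
We first check that $\ev F$ is homogeneous of degree $\deg F$ when $F$ is closed. In the Bar-Natan case, $\tr(h^gP)$ has degree $\deg P+d(g-1)$, as required. In the $\glN$ case, a coloring determines a partition as above at each point, and the point lies in $F_{ij}$ exactly when $i$ and $j$ are in different blocks. So $\sum_{i<j}\chi(F_{ij})=\chi_\nu(F)$, and every summand of $\ev F$ has degree $\deg F$.

For $F\colon S\Rightarrow T$ and a foam $H$ closing it up, $\deg(F\cup H)-\deg F$ does not depend on $F$. Hence the homogeneous parts of a null combination are null, and the state space is graded.

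Degrees add under vertical composition because $\chi_\nu(G\cdot F)=\chi_\nu(G)+\chi_\nu(F)-\chi_\nu(T)$. Under horizontal composition, the terms for the foam and for its source acquire the same correction $-\chi_\nu(t)$. Under $x\bt-\bt y$ both increase by $\chi_\nu(x)+\chi_\nu(y)$. The operation $*$ preserves degrees because $\chi_\nu(T^*)=\chi_\nu(S)$ by \eqref{eq:chiweb}. Cylinders have degree $0$ because $\chi_\nu(S\times I)=\chi_\nu(S)$, and $\eps_S$ is homogeneous because it is a single foam.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\BN_A$ and $\Foam_N$ be $\cF$ for Examples~\ref{ex:BN} and~\ref{ex:RW}. Their 2-morphisms are as stated, by Lemma~\ref{lem:BN} for $\BN_A$ and by definition for $\Foam_N$. Their objects are words in $\bullet=\bullet^\#$, respectively in the $N$ upward letters and their duals. Theorem~\ref{thm:monoidal} gives the monoidal 2-categories, Theorems~\ref{thm:duals} and~\ref{thm:spatial} give the duals, adjoints and spatial duality structures, and Proposition~\ref{prop:graded} gives the gradings.
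\end{proof}

\begin{remark}[Odd degree]\label{rem:odd}
Suppose that $A\neq0$ and that $\BN_A$ has a local $\Z$-grading which extends that of $A=\Hom(\id_\bullet,\id_\bullet)$ and makes undecorated cobordisms homogeneous. Then $d$ is even. To see this, let $\sigma=\eps_{\cupw}$ be the saddle and $\tri=\tri_\bullet$. The composites
\[(\tri\circ1)\cdot\bigl(1\circ(\bullet\bt\sigma)\bigr)\qquad\text{and}\qquad\bigl(1\circ(\sigma^*\bt\bullet)\bigr)\cdot(\tri^*\circ1)\]
are both the disc $\capw\bt\bullet\Rightarrow\bullet\bt\capw$. Equation \eqref{eq:swallow} gives $\deg\tri^*=-\deg\tri$, so $\deg\sigma^*-\deg\sigma=2\deg\tri$ is even. On the other hand, $\sigma^*\cdot\sigma$ is the copairing in $A\otimes A$, so $\deg\sigma^*+\deg\sigma=d$.
\end{remark}

\end{document}
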